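\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\cost}{{\mathit{cost}}}

\begin{document}
\title{A Short Proof of Proportionality for Stable Equal-Shares Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof That Stability Implies EJR}
\institute{}
\maketitle

\begin{abstract}
In Participatory Budgeting (PB), voters decide which projects to fund from a common budget. Kraiczy and Elkind~\cite{KE} defined an easily checked stability condition on the way the voters share the costs. They proved that, for approval utilities and arbitrary costs, it implies Extended Justified Representation (EJR). This theorem is what makes their Adaptive Method of Equal Shares (AMES) verifiably proportional. We prove it in two short paragraphs, directly from the definitions. In a cohesive group, take the voter of minimum capacity. If she were underrepresented, her payments and her leftover could be matched to distinct projects of the group, and a term-by-term comparison would show that the group cannot afford these projects. The same argument recovers the more general lemma behind the original proof, and shows that the standard Method of Equal Shares satisfies EJR.
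\end{abstract}

\section{Introduction}
Participatory Budgeting (PB) lets a community choose, by voting, which of several proposed projects to pay for. A basic requirement is proportionality: a group that agrees on some projects, and whose share of the budget covers them, should not be ignored. Extended Justified Representation (EJR)~\cite{JR,PPS} formalizes this requirement. The best-known PB rule that satisfies it for approval utilities is the Method of Equal Shares (MES)~\cite{PS,PPS}.

\paragraph{Proportionality via Stability}
Deciding whether a given outcome provides EJR is coNP-hard~\cite{JR}. Kraiczy and Elkind~\cite{KE} avoid this obstacle by using the voters' payments as a certificate. Each voter has a \emph{capacity}, the amount she is ready to put towards a project, and a solution is \emph{stable} if no group has the capacity to buy a project at a per-voter price below the current one. Their main theorem \cite[Theorem~1]{KE} states that stable solutions provide EJR. Their rule, the Adaptive Method of Equal Shares (AMES), is a local search for such a solution.

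The proof in~\cite{KE} builds a second election from a cohesive group and compares stable solutions of the two elections \cite[Lemma~1]{KE}. The comparison sorts the group's projects by price and finds the first one that some intended payer does not pay for. Merging two sets of payers then yields a voter of low capacity. Her spending is estimated separately on and off the cheaper projects, and the result is divided by the critical price and rounded.

\paragraph{Our Contribution}
We prove the same theorem, with no additional assumptions, by choosing the voter first: she is the member of the group with minimum capacity. Stability then constrains this one voter with respect to \emph{every} project of the group, so her budget can be compared with her share of their cost one term at a time. This has three advantages:
\begin{enumerate}
\item The proof needs no second election, no ordering of the projects, no critical project or price, and no rounding. Its only calculation is to add up one inequality per project.
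\item It names a satisfied voter, who depends on the group but not on the projects that the group proposes.
\item Its brevity does not come from treating a special case: the same argument gives the comparison lemma of~\cite{KE}, as well as EJR for MES.
\end{enumerate}
The entire proof is in Section~\ref{sec:proof}, and the two by-products are in Section~\ref{sec:more}. For completeness, Section~\ref{sec:ames} derives the consequences for AMES, following~\cite{KE}.

\smallskip
\noindent\textbf{Related Work.}
The closest argument is the original one. The three estimates that we use (on a voter's leftover, on her largest payment, and on her payments for widely shared projects) all occur in~\cite{KE}, relative to the critical project. What we add is the choice of voter and the matching, which we have not found in earlier proofs.

Other proofs of EJR-type guarantees for arbitrary costs concern specific rules. Peters et al.~\cite{PPS} compare several runs of MES, and Brill et al.~\cite{BFLMP} follow one run up to a critical round. Kraiczy et al.~\cite{KRE} prove EJR up to one project for Exact Equal Shares; as in~\cite{KE}, they fix a project and then find a voter who cannot contribute to it. Skowron~\cite{Sk} shows by induction on the rounds that MES satisfies an axiom called strong EJR+ up to one. He deduces EJR up to one from a chain of estimates involving the lowest price of an unselected project of the group. Like us, he treats selected projects inside and outside the group's proposal separately. These four papers cover more general utilities than we do.

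Stability conditions based on a voter's largest payment and leftover originate with the stable priceability of Peters et al.~\cite{PPSS}; see also~\cite{MPS,Sk}. That notion sums these amounts over the supporters of an unselected project, so it also excludes deviations with unequal contributions, which the hypothesis of our theorem does not. The general plan of showing that a better bundle is unaffordable is the classical one for Lindahl equilibria, and is used in that line of work too.

\section{Preliminaries}
We use the model and notation of~\cite{KE}, and write $[n]=\{1,\dots,n\}$.

\paragraph{Participatory Budgeting}
An \emph{election} $E=(N,P,(A(i))_{i\in N},b,\cost)$ has voters $N=[n]$, a set $P$ of $m$ projects, and a budget $b>0$. Voter $i$ approves the projects in $A(i)\subseteq P$. Project $p$ has cost $\cost(p)>0$, and $\cost(T)=\sum_{p\in T}\cost(p)$. An \emph{outcome} is a set $W\subseteq P$ with $\cost(W)\le b$.

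\paragraph{Load Distribution}
A \emph{solution} $(W,X)$ consists of an outcome $W$ and payments $x_{i,p}\ge 0$, where $x_{i,p}=0$ unless $p\in A(i)\cap W$, and $\sum_{i\in N}x_{i,p}=\cost(p)$ for $p\in W$. We denote the \emph{leftover} of voter $i$, her \emph{largest payment}, and the set of \emph{payers} of $p$ by
\[
r_i=\frac bn-\sum_{p\in P}x_{i,p},\qquad
z_i=\max_{p\in P}x_{i,p},\qquad
N_p(X)=\{i\in N: x_{i,p}>0\}.
\]
The solution is \emph{priceable} if all leftovers are non-negative. It is \emph{equal-shares} if, in addition, each payer of each $p\in W$ pays the \emph{per-voter price} $\pi(p,X)=\cost(p)/|N_p(X)|$. Projects outside $W$ have per-voter price $+\infty$.

\paragraph{Extended Justified Representation (EJR)}
Let $T\subseteq P$. A non-empty group $S\subseteq N$ is \emph{$T$-cohesive} if $T\subseteq A(i)$ for all $i\in S$ and $\cost(T)/|S|\le b/n$. An outcome $W$ \emph{provides EJR} for approval utilities if, for every $T$, every $T$-cohesive group has a member $i$ with $|A(i)\cap W|\ge|T|$.

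\section{Stable Equal-Shares Solutions Provide EJR}
Let $(W,X)$ be an equal-shares solution. Let $K=\{\cost(p)/t: p\in P,\ t\in[n]\}$ be the set of possible per-voter prices, and let $\epsilon$ be the least distance between two distinct elements of $K$ (any positive number if $|K|=1$). The \emph{capacity} of voter $i$ is
\[
\kappa_i=\max\{z_i-\epsilon,\ r_i\}.
\]
Thus a voter is ready to spend her leftover, or to trade her largest payment for a strictly smaller one. Since $z_i\in K\cup\{0\}$, the choice of $\epsilon$ means that for all $y\in K$,
\begin{equation}\label{eq:cap}
\kappa_i<y\quad\Longleftrightarrow\quad z_i\le y\ \text{ and }\ r_i<y.
\end{equation}

\begin{definition}[\cite{KE}]
A pair $(p,t)\in P\times[n]$ is a \emph{witness} of instability if $t>|N_p(X)|$ and at least $t$ voters who approve $p$ have capacity at least $\cost(p)/t$. An equal-shares solution is \emph{stable} if it has no witness.
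\end{definition}

\subsection{Proportionality: The Voter of Minimum Capacity}\label{sec:proof}

\begin{theorem}\label{thm:main}
Let $(W,X)$ be a stable solution. Then $W$ provides EJR for approval utilities. More precisely, if $S$ is $T$-cohesive and $i$ is a voter of minimum capacity in $S$, then $|A(i)\cap W|\ge|T|$.
\end{theorem}
\begin{proof}
For $p\in T$, let $y_p=\cost(p)/|S|\in K$. If $\kappa_i\ge y_p$, then everyone in $S$ has capacity at least $y_p$, so by stability $p$ has at least $|S|$ payers. Otherwise, \eqref{eq:cap} applies. Hence every $p\in T$ satisfies
\[
\text{(a)}\ \ p\in W\text{ and }x_{i,p}\le y_p,
\qquad\text{or}\qquad
\text{(b)}\ \ z_i\le y_p\text{ and }r_i<y_p.
\]

Suppose that $|A(i)\cap W|<|T|$. Then $b/n$ is a sum of at most $|T|$ \emph{pieces}: the payments $x_{i,q}$ for $q\in A(i)\cap W$ (zeros included), and the leftover $r_i$. Match the pieces to distinct projects of $T$, sending $x_{i,q}$ to $q$ for each $q\in T\cap W$, and the other pieces to $T\setminus W$ arbitrarily. A piece matched to $p$ is at most $y_p$: under~(a) it is $x_{i,p}$, and under~(b) no piece exceeds $y_p$. For the leftover the inequality is strict, since its project lies outside $W$ and so satisfies~(b). Adding up, we get
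\[
\frac bn<\sum_{p\in T}y_p=\frac{\cost(T)}{|S|},
\]
which contradicts the cohesiveness of $S$.
\qed\end{proof}

When EJR fails, the matching locates a witness. We illustrate this on an instance from~\cite{KE}.

\begin{example}
Three voters approve five projects $p_1,\dots,p_5$ of costs $6,6,6,7,10$, and $b=35$. Voters $1$ and $2$ share the costs of $p_1,p_2,p_3$, voter $3$ pays for $p_4$, and $p_5$ is not selected. EJR fails for $S=N$ and $T=P$. Voter $1$ has minimum capacity, and her pieces are matched as follows.
\[
\begin{array}{l|ccccc}
 & \ p_1\ &\ p_2\ &\ p_3\ &\ p_4\ &\ p_5\\ \hline
\text{piece}\ & 3&3&3&0&\ r_1=8/3\\
y_p & 2&2&2&7/3&10/3
\end{array}
\]
The comparison fails at $p_1$, and indeed $(p_1,3)$ is a witness.
\end{example}

\subsection{Two By-Products: The Comparison Lemma and MES}\label{sec:more}
The second paragraph of the proof uses neither stability nor equal sharing. Read with $(A(i)\cup T)\cap W$ in place of $A(i)\cap W$, it proves the following statement, in which $i$ need not approve $T$.

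\begin{proposition}\label{prop:match}
Consider a priceable solution $(W,X)$, a voter $i$, a set $T\subseteq P$, and positive numbers $(y_p)_{p\in T}$ with sum at most $b/n$. If every $p\in T$ satisfies \textup{(a)} or \textup{(b)}, then $|(A(i)\cup T)\cap W|\ge|T|$.
\end{proposition}

We first recover \cite[Lemma~1]{KE}. As in the proof given there, each voter has budget $b/n$ in both solutions. The second solution no longer has to be stable.

\begin{corollary}
Let $(W,X)$ be stable, and let $(W',X')$ be an equal-shares solution whose payers all lie in $V\subseteq N$. Let $T$ be the set of projects that a given voter of $V$ pays for in $X'$. Then some $i\in V$ approves at least $|T|-|T\cap W|$ projects in $W\setminus T$.
\end{corollary}
\begin{proof}
Let $i\in V$ have minimum capacity with respect to $X$, and let $y_p=\pi(p,X')$ for $p\in T$. These prices sum to at most $b/n$. If $\kappa_i\ge y_p$, then all voters in $N_p(X')$ have capacity at least $y_p$, so stability gives $|N_p(X)|\ge|N_p(X')|$ and (a) holds. Otherwise (b) holds by~\eqref{eq:cap}. Now apply Proposition~\ref{prop:match}.
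\qed\end{proof}

Next, recall how MES works~\cite{PPS}. It starts with no projects selected. An unselected project $p$ is \emph{$\rho$-affordable} if $\sum_{j:\,p\in A(j)}\min\{\rho,r_j\}\ge\cost(p)$ for the current leftovers. In each round MES selects a project that is $\rho$-affordable for the least possible $\rho$, and charges each of its supporters $j$ the amount $\min\{\rho,r_j\}$. It stops when nothing is affordable.

\begin{corollary}[\cite{PPS}]
The outcome of MES provides EJR for approval utilities.
\end{corollary}
\begin{proof}
Let $S$ be $T$-cohesive, and let $y_p=\cost(p)/|S|$. In the final solution, the sets $Y_j=\{y\in\mathbb R: z_j\le y,\ r_j<y\}$ are upward closed, and hence nested. Choose $i\in S$ whose set is the largest.

Fix $p\in T$. As long as $p$ is unselected and everyone in $S$ has at least $y_p$ left, $p$ is $y_p$-affordable, so MES performs another round and charges nobody more than $y_p$ in it. If $p$ is selected in such a round, then (a) holds. Otherwise these rounds end with some $j\in S$ having less than $y_p$ left. Her later payments and her final leftover are then below $y_p$, so $y_p\in Y_j\subseteq Y_i$ and (b) holds. Proposition~\ref{prop:match} gives $|A(i)\cap W|\ge|T|$.
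\qed\end{proof}

\section{Consequences for the Adaptive Method of Equal Shares}\label{sec:ames}
To pass from Theorem~\ref{thm:main} to a verifiably proportional rule, one has to find and recognize stable solutions. The arguments in this section are condensed from~\cite{KE}.

\paragraph{Greedy update step}
Given an unstable solution, take a witness $(p,t)$ that minimizes the price $y=\cost(p)/t$, and let $V=\{i: p\in A(i),\ \kappa_i\ge y\}$. Minimality gives $|V|=t$. Each $i\in V$ with $x_{i,p}=0$ and $r_i<y$ names a project for which she pays $z_i$; note that $z_i>y$ by~\eqref{eq:cap}. The named projects are removed, and all payments for them and for $p$ are refunded. Every voter in $V$ now has at least $y$ left, and these voters buy $p$ for $y$ each. The result is again an equal-shares solution. AMES repeats this step until there is no witness.

\begin{theorem}[\cite{KE}]
From any equal-shares solution, AMES reaches a stable solution, and hence an outcome that provides EJR, within $m$ steps. Stability can be decided in time $O(n\log n+mn)$, and in time $O(mn)$ if a suitably sorted list of the voters is supplied.
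\end{theorem}
\begin{proof}
A step at price $y$ alters only projects whose per-voter price exceeds $y$. So a voter whose payments change lies in $V$ or had $z_i>y$, and either way she had capacity at least $y$. Consequently, a witness with price below $y$ after the step would have been a witness before it, contrary to the choice of $y$. The prices of successive steps are therefore non-decreasing, and a project bought in one step is never altered again. Thus there are at most $m$ steps, and Theorem~\ref{thm:main} applies to the output.

For verification, check that the solution is equal-shares and compute all $z_i$ and $r_i$, in time $O(mn)$. Sort the voters by non-increasing $\max\{z_i,r_i\}$, breaking ties in favor of those with $r_i\ge z_i$; a supplied order can be checked in time $O(n)$. By~\eqref{eq:cap}, for $y\in K$ the voters of capacity at least $y$ are those with $z_i>y$ or $r_i\ge y$, and they form a prefix of this order. (A test of this form, which avoids computing $\epsilon$, is used in~\cite{KRE}.) Hence $(p,t)$ is a witness exactly when $t>|N_p(X)|$ and the $t$-th supporter of $p$ exists and passes the test for $y=\cost(p)/t$. One scan of the list per project suffices.
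\qed\end{proof}

\section{Conclusion}
In a stable solution, every cohesive group is represented by its member of minimum capacity, and this follows by matching the pieces of her budget to the projects of the group. The matching relies on all approved projects having the same utility. It would be interesting to know whether a fractional matching gives equally short proofs of the up-to-one guarantees for additive utilities~\cite{PPS,Sk}.

\begin{thebibliography}{9}
\bibitem{JR}
H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh.
Justified representation in approval-based committee voting.
\emph{Social Choice and Welfare}, 48(2):461--485, 2017.

\bibitem{BFLMP}
M.~Brill, S.~Forster, M.~Lackner, J.~Maly, and J.~Peters.
Proportionality in approval-based participatory budgeting.
In \emph{AAAI}, 2023. arXiv:2302.03672.

\bibitem{KE}
S.~Kraiczy and E.~Elkind.
An adaptive and verifiably proportional method for participatory budgeting.
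arXiv:2310.10215, 2023.

\bibitem{KRE}
S.~Kraiczy, I.~Robinson, and E.~Elkind.
Streamlining Equal Shares.
arXiv:2502.11797, 2025.

\bibitem{MPS}
T.~Masa\v{r}\'ik, G.~Pierczy\'nski, and P.~Skowron.
A generalised theory of proportionality in collective decision making.
arXiv:2307.06077, 2023.

\bibitem{PPSS}
D.~Peters, G.~Pierczy\'nski, N.~Shah, and P.~Skowron.
Market-based explanations of collective decisions.
In \emph{AAAI}, 2021.

\bibitem{PPS}
D.~Peters, G.~Pierczy\'nski, and P.~Skowron.
Proportional participatory budgeting with additive utilities.
In \emph{NeurIPS}, 2021. arXiv:2008.13276.

\bibitem{PS}
D.~Peters and P.~Skowron.
Proportionality and the limits of welfarism.
In \emph{ACM EC}, 2020. arXiv:1911.11747.

\bibitem{Sk}
P.~Skowron.
Robust proportionality axioms for additive utilities.
arXiv:2610.15516, 2026.
\end{thebibliography}
\end{document}
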